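# Symmetry and entropy classify quantifiers on a finite universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q_K$ be the second order quantifier over a permutation-closed family $K$ of relations on a finite set. We show that, modulo its own logic, $Q_K$ is bi-interpretable with quantification over some equivalence relations and over binary strings of a specified length. This classifies the first order definable quantifiers, up to implicit expressibility, by three numbers. For quantifiers that express one-to-one functions, definable or not, the only invariant is $\log|K|$ up to a constant factor. We also determine how much of this entropy first order formulas can always recover in the presence of an order.

## Annotated Content

§0 Introduction

[We recall the problem, state the results and their limits, and define the orders on quantifiers.]

§1 On the standard quantifiers

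[We attach to $K$ a family of equivalence relations, a size $\lambda(K)$ and an entropy $h(K)$. These determine a standard quantifier $\mathrm{St}(K)$.]

§2 The entropy analysis

[We prove the normal form theorem. Boundedly many members of $K$ yield an arbitrary string of length $h(K)$, and boundedly many such strings identify a member of $K$.]

§3 The classification

[We show that symmetry and counting decide whether one quantifier implicitly expresses another. For definable quantifiers this becomes a comparison of three numbers.]

§4 The first order analysis

[First order formulas lose a factor $\log\lambda/\log\log\lambda$, and this is sharp. For families of positive entropy density they lose only a constant factor.]

## §0 Introduction

We study the classification problem of Shelah [Sh 639], whose setting is the following.

$(*)$ For each finite set $U$ in a family $\mathfrak U$, we are given a non-empty family $K=K[U]$ of $r$-place relations on $U$, closed under permutations of $U$. The quantifier $Q_K$ ranges over $K$. We write $N=|U|$.

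On infinite universes there are four first order definable quantifiers up to bi-interpretability [Sh 28]. On a countable universe every quantifier is bi-interpretable with one over equivalence relations [Sh 171].

For finite universes, [Sh 639] attaches to a relation $R$ an equivalence relation $E$ and a number $\lambda_1$ such that, when $\lambda_1^r\le N$,
$$\{Q_E,Q^{1-1}_{\lambda_1}\}\le_{\rm int}Q_R\le_{\rm exp}\{Q_E,Q^{1-1}_{\lambda_1^r}\}.$$
These bounds are a power apart. They do not distinguish among the quantifiers lying above $Q^{1-1}$, the quantifier over all partial one-to-one functions. Doron and Shelah [DoSh 801] proved a dichotomy concerning the interpretation of arithmetic. They also observed, by counting, that equivalence relations cannot account for all quantifiers in the finite.

There are two evident obstacles to defining the members of one family from those of another: the second family may be too symmetric, or too small. (The same obstacles appear in Hull's comparison of database schemata [Hu].) We show that for implicit definitions there are no others. The simplest case is:

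**0.1 Theorem.** *Suppose $Q_K$ expresses $Q^{1-1}$.*

*1) For $m\ge2$, $Q_K$ expresses the quantifier over all $m$-place relations iff $\log|K|=\Omega(N^m)$.*

*2) For any $K_1$, $Q_K$ implicitly expresses $Q_{K_1}$ iff $\log|K_1|=O(\log|K|)$.*

In general we prove the following.

$(\alpha)$ Every $Q_K$ expresses a standard quantifier $\mathrm{St}(K)$, made of equivalence relations, linear orders and arbitrary binary strings. The two are bi-interpretable modulo $L(Q_K)$. There is no polynomial loss and no hypothesis on $K$ (2.1).

$(\beta)$ $Q_{K'}$ implicitly expresses $Q_K$ iff one symmetry condition and one counting condition hold. This applies whenever $h(K')\ge(\log N)^2$, and to all pairs of first order definable families (3.1).

$(\gamma)$ First order definable quantifiers are classified by three numbers (3.5). This is the finite counterpart of [Sh 28].

$(\delta)$ Given an order, first order formulas recover $h\log\log\lambda/\log\lambda$ of the $h$ available bits, and in general no more. For $r\ge2$, $Q_K$ is first order bi-interpretable with full $r$-place quantification iff $\log|K|=\Omega(N^r)$ (4.1).

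The order classified in $(\beta)$ and $(\gamma)$ is implicit expressibility. In the terminology of [Sh 639], it turns out to be interpretability modulo $L(Q_K,Q_{K'})$. Standard quantifiers are expressed explicitly, but we do not classify explicit expressibility between arbitrary quantifiers. For definable quantifiers the two orders agree if $\mathrm{NL}=\mathrm{NP}$ and differ if $\mathrm P=\mathrm{PSPACE}$ (3.7). So deciding whether they agree would separate one of these pairs of classes. On implicit definability in the finite see [Ko].

The main tools come from complexity theory. Lemma 2.2 adapts Trevisan's analysis [Tr] of the Nisan–Wigderson generator [NW], using polynomial designs as in [HaRa]. For related constant depth extractors see [GVW] and [ChLi]. Identifying a member of a set by a residue is as in [BFL]. In §4 we use isolation in the manner of [VV], and a strong form of Håstad's switching lemma [Ro], [HMS].

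$$*\qquad*\qquad*$$

**0.2 Convention.** 1) Always $N\ge2$, and logarithms are to base 2. Numbers attached to $K$ are functions of $U$. Formulas and constants do not depend on $U$. Asymptotic statements refer to large $N$.

2) Definitions may use individual parameters, as in the proofs of [Sh 639]. Hence finitely many defining formulas can be merged into one, and relations with domain of bounded size are always definable. So in an interpretation we may ignore bounded values of the relevant size.

**0.3 Definition.** Let $L(Q_K)$ be first order logic with the quantifier $Q_K$ added.

1) $Q_K\le_{\rm int}Q_{K'}$ mod $\mathcal L$ means that one formula of the logic $\mathcal L$ defines each $R\in K[U]$, for every $U$, from suitable parameters in $K'[U]$. We omit $\mathcal L$ when it is first order logic. We write $\le_{\rm exp}$ (*expressible*) when it is $L(Q_{K'})$. Finite sets of quantifiers are compared in the same way.

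2) $Q_K\le_{\rm imp}Q_{K'}$ (*implicitly expressible*) means that there is $\psi\in L(Q_{K'})$ such that each $R\in K[U]$ is, for suitable parameters $\bar S$ from $K'[U]$, the only member of $K[U]$ satisfying $\psi(R,\bar S)$.

3) $K$ is *definable* if one first order sentence defines $K[U]$ for every $U$.

Clearly $\le_{\rm exp}$ implies $\le_{\rm imp}$. The latter implies $\le_{\rm int}$ mod $L(Q_K,Q_{K'})$, by the formula $(\exists R\in K)[\psi(R,\bar S)\wedge R(\bar x)]$.

## §1 On the standard quantifiers

**1.1 Definition.** 1) Elements $a,b$ are *twins* in $R$ if $a=b$ or the transposition $(a\,b)$ preserves $R$. This is a first order definable equivalence relation $E_R$. For an equivalence relation $P$, let $w(P)$ be its number of classes. We call $R$ *$P$-invariant* if every permutation preserving each $P$-class preserves $R$. This holds iff $P\subseteq E_R$.

2) Let $\mathbf E(K)=\{E_R:R\in K\}$, and
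$$\lambda=\lambda(K)=\max\Big(2,\max_{R\in K}w(E_R)\Big),$$
$$h(K)=\Big\lceil\lambda\log\lambda+\log\max_E|\{R\in K:E_R=E\}|\Big\rceil .$$

3) Intersect $k$ members of $\mathbf E(K)$, and then make at most $k$ chosen points into singleton classes. Let $\mathbf E_k(K)$ consist of all coarsenings of equivalence relations obtained in this way. Let $\Lambda_k(K)$ be the maximum of 2 and the numbers $w(E)$ for $E\in\mathbf E_k(K)$.

4) $Q^{1-1}_\lambda$ and $Q^{\rm ord}_\lambda$ range over partial injections and reflexive linear orders, respectively, with domain of size at most $\lambda$. $Q^{\rm part}_\mu$ ranges over equivalence relations on $U$ with at most $\mu$ classes.

The next fact is essentially in [Sh 639, §3].

**1.2 Fact.** $Q^{1-1}_{\lambda(K)}\le_{\rm int}Q_K$.

*Proof.* For $R\in K$ and $A\subseteq U$, let $f(A)$ be the number of quantifier free types over $A$ realized by elements outside $A$. Put $\lambda_1=\max_Af(A)$. By [Sh 639, 3.3], $Q^{1-1}_{\lambda_1}$ is interpretable from copies of $R$, by a formula depending only on $r$. So it suffices to prove $w(E_R)\le(r^2+r)\lambda_1$.

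Let $B_0=\emptyset$. For $i=1,\dots,r$ choose $A_i\supseteq B_{i-1}$ with $f(A_i)$ maximal. Choose a set $X_i$ of representatives for these types, and put $B_i=A_i\cup X_i$. Fewer than $|X_i|$ tuples, each of length less than $r$, suffice to separate $X_i$. So we may take $|A_i\setminus B_{i-1}|\le(r-1)\lambda_1$, and then $|B_r|\le r^2\lambda_1$.

If $a,b\notin B_r$ have the same type over $B_r$, they have the same type over $U\setminus\{a,b\}$. [Why? A separating tuple has fewer than $r$ entries, so it misses some $X_i$. Adding it to $A_i$ increases $f$.]

Suppose a type over $B_r$ has more than $r$ realizations outside $B_r$. Then any two of them, $a$ and $b$, are twins. Indeed, a tuple containing both omits a third realization $c$, and we can replace successively $a$ by $c$, $b$ by $a$, and $c$ by $b$. Thus $w(E_R)\le|B_r|+r\lambda_1$. $\square_{1.2}$

We identify an ordered set $D\subseteq U$ of size $n$ with $\{0,\dots,n-1\}$. By *arithmetic on $D$* we mean the order and the graphs of addition and multiplication.

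**1.3 Claim.** *Let $C,k$ be constants.*

*1) $Q^{\rm ord}_\lambda$ interprets all sets, linear orders, equivalence relations and unary functions with domain of size at most $C\lambda$. It also interprets arithmetic on all ordered sets of that size.*

*2) $Q^{\rm ord}_{\lambda(K)}\le_{\rm exp}Q_K$.*

*3) Let $\mathbf E$ be a permutation-closed family of equivalence relations on $U$, each with at most $\lambda$ classes. If some intersection of $k$ of them has $\nu$ classes, then $Q^{\rm ord}_\nu\le_{\rm int}\{Q_{\mathbf E},Q^{\rm ord}_\lambda\}$.*

*Proof.* 1) Longer orders are obtained by concatenation, and sets are their domains. An equivalence relation is given by an order in which its classes are intervals, together with the order that reverses each interval.

An injection with disjoint domain and range is given by its domain and an order placing each value just after its argument. Every injection is a union of three such injections and an identity map. Every function is a map to representatives of its fibres, followed by an injection.

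For arithmetic, write numbers with three digits in base $b=\lfloor\sqrt n\rfloor$. The digit maps are unary functions on $D$. So are the addition and multiplication tables for digits, when indexed by the numbers below $b^2$. Long addition and multiplication are now first order.

2) By 1.2, $L(Q_K)$ can quantify over subsets of $D$, and a successor function on $D$ is interpretable. These define the order.

3) Order the classes of each of the $k$ relations through representatives. The lexicographic product is a linear preorder on $U$ with exactly $\nu$ twin classes. By 1.2, its copies interpret all sets of size at most $\nu$. Restrict the preorder to sets of representatives. $\square_{1.3}$

**1.4 Definition.** Identify $D^c$ lexicographically with the numbers below $|D|^c$. A binary *string over $D$* of length at most $|D|^c$ is represented by the set of positions of its ones.

For $h\le\lambda^c$, let $Q^{\rm bit}_{\lambda,h}$ consist of $Q^{\rm ord}_\lambda$ and the quantifier over all strings of length $h$ over all ordered sets of size $\lambda$. The *standard quantifier* of $K$ is
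$$\mathrm{St}(K)=\{Q_{\mathbf E(K)},\ Q^{\rm bit}_{\lambda(K),h(K)}\}.$$

By 1.3 the constant $c$ is immaterial, and 1.6 below shows $h(K)\le\lambda(K)^{O(1)}$. For $m\ge2$, $Q^{\rm bit}_{N,N^m}$ is bi-interpretable with $Q^{m\text{-ary}}$, the quantifier over all $m$-place relations.

**1.5 Claim.** *If $\lambda,\lambda'\le\nu\le N$ and $h=O(h'+\nu\log\nu)$, then $Q^{\rm bit}_{\lambda,h}\le_{\rm int}\{Q^{\rm ord}_\nu,Q^{\rm bit}_{\lambda',h'}\}$.*

*Proof.* Extend the given ordered set to one of size $\nu$, with arithmetic. A function from this set to itself stores $\nu\lfloor\log\nu\rfloor$ bits in the binary digits of its values. Cut the desired string into boundedly many pieces. Store each piece in such a function, or in a string of length $h'$ over the first $\lambda'$ elements. $\square_{1.5}$

**1.6 Definition.** Fix $E\in\mathbf E(K)$ and an ordered set $D$ of size $\lambda=\lambda(K)$ whose first $w(E)$ elements represent the $E$-classes. This numbers the classes.

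For an $E$-invariant $R$, the string $\mathrm{cd}(R)$ has one bit for each equality type of $r$-tuples and each $(i_1,\dots,i_r)\in D^r$. The bit is 1 iff $R$ contains a tuple of that equality type whose entries lie in the classes $i_1,\dots,i_r$, respectively. Put
$$X_E=\{\mathrm{cd}(R):R\in K,\ E_R=E\}\subseteq\{0,1\}^M,\qquad M=O(\lambda^r).$$
Given $E$ and arithmetic on $D$, each of $R$ and $\mathrm{cd}(R)$ is first order definable from the other.

**1.7 Remark.** We use the following known facts, where $n=|D|$.

1) With arithmetic on $D$, first order formulas can calculate with numbers below $n^c$, read their binary digits, and find the parity of a string of length $(\log n)^c$; see [Im].

2) A *counting formula* may in addition count definable subsets of $D$. Such formulas express all uniform $\mathrm{TC}^0$ predicates of strings over $D$ [BIS]. These include division with remainder for integers written as such strings [HAB].

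If $Q^{\rm ord}_\lambda\le_{\rm exp}Q_K$ and $|D|\le\lambda$, then counting formulas translate into $L(Q_K)$. Indeed, by 1.3 we can quantify over the partial injections of $D$, by quantifying over those parameters which define one. We then count by bijections with initial segments.

## §2 The entropy analysis

We now show that $Q_K$ can use all of its entropy, however irregularly it is distributed among the tuples.

**2.1 Theorem.** *For every $K$:*

*1) $\mathrm{St}(K)\le_{\rm exp}Q_K$.*

*2) There is a counting formula $\psi$ such that each $R\in K$ is, for suitable parameters $\bar S$ from $\mathrm{St}(K)$, the only member of $K$ satisfying $\psi(R,\bar S)$.*

*Consequently $Q_K\equiv_{\rm int}\mathrm{St}(K)$ mod $L(Q_K)$.*

The main step concerns error correcting codes. It is first order, which will matter in §4.

**2.2 Lemma.** *For each $c$ there is a first order formula with the following property. Let $D$ be a set of size $n\ge2$ with arithmetic, and let $M\le n^c$. Suppose that distinct members of the non-empty set $Y\subseteq\{0,1\}^M$ differ in at least $M/(\log n)^c$ places. Then the formula defines every string of length at most $\log|Y|$ from boundedly many members of $Y$, subsets of $D$ and individuals.*

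*Proof.* We may assume that $n$ is large. We may also assume $\log|Y|>n$, since shorter strings are subsets of $D$. Pad with zeros so that $M=2^s\le2n^c$. The relative distances are now at least $\delta=\frac12(\log n)^{-c}$.

*Stage A: amplifying the distance.* Let $d$ be the least odd integer above $\delta^{-1}\log(2M^2)$, and let $\ell=sd$. Read $z\in\{0,1\}^\ell$ as a list of $d$ positions $z_1,\dots,z_d$, and put
$$\hat y(z)=y(z_1)\oplus\dots\oplus y(z_d).$$
The *correlation* of Boolean functions $f,g$ is the mean of $(-1)^{f+g}$. If $y,y'\in Y$ have relative distance $\delta'\ge\delta$, the correlation of $\hat y$ and $\hat y'$ is
$$(1-2\delta')^d\le(1-2\delta)^d\le1/(2M^2).$$
It follows that

$(*)_1$ for any $g$, at most $2M^2$ members $y\in Y$ are such that $\hat y$ has correlation at least $1/M$ with $g$.

[Why? If there are $t$ of them, apply Cauchy–Schwarz to the sum of the functions $(-1)^{\hat y}$. This gives $t^2/M^2\le t+t^2/(2M^2)$.]

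*Stage B: the generator.* Choose a prime $q\in[\sqrt n/2,\sqrt n]$. Then $\ell\le q$. Let $m$ be the largest number of the form $jq^e$, with $1\le j<q$, which is at most $\frac15\log|Y|$. Then $e$ is bounded and $\frac1{10}\log|Y|\le m\le M$.

For $i<m$ let $p_i\in\mathbb F_q[x]$ have the base $q$ digits of $i$ as its coefficients. Put $A_{i,i'}=\{a<\ell:p_i(a)=p_{i'}(a)\}$. For each $i$,

$(*)_2$ $\displaystyle\sum_{i'\ne i}2^{|A_{i,i'}|}\le\sum_{t\le e}\binom\ell t mq^{-t}\le m(1+1/q)^\ell\le3m.$

[Why? Count the pairs $(i',A)$ with $A\subseteq A_{i,i'}$. Distinct polynomials agree at no more than $e$ points. The lower $e$ coefficients vary freely, so exactly $mq^{-t}$ of our polynomials take prescribed values at $t\le e$ given points.]

A *seed* is a function $u:\{0,\dots,\ell-1\}\times\mathbb F_q\to\{0,1\}$. It is coded by a subset of $D$. Put
$$u_i=\langle u(a,p_i(a)):a<\ell\rangle,\qquad G(y,u)=\langle\hat y(u_i):i<m\rangle.$$
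By 1.7(1), $G(y,u)$ is first order definable from $y$ and $u$: the polynomials have bounded degree, each position is specified by its binary digits, and $d$ is polylogarithmic. Let $T$ be the range of $G$, as $y\in Y$ and $u$ vary.

*Stage C: $|T|>2^{m-1}$.* Suppose not, and fix $y\in Y$. Take a random seed $u$ and independent random bits $b_0,\dots,b_{m-1}$. Put
$$H_i=\langle\hat y(u_0),\dots,\hat y(u_{i-1}),b_i,\dots,b_{m-1}\rangle,\qquad P_i=\Pr[H_i\in T].$$
Since $P_0\le\frac12$ and $P_m=1$, some $i$ has $P_{i+1}-P_i\ge1/(2m)$. Guess that $\hat y(u_i)$ is $b_i$ if $H_i\in T$, and $1-b_i$ otherwise. Conditioning on whether $b_i=\hat y(u_i)$, the probability of success is
$$\tfrac12P_{i+1}+\tfrac12(1-2P_i+P_{i+1})\ge\tfrac12+\tfrac1{2m}.$$

Fix $\bar b$ and the values of $u$ off the graph of $p_i$ so that this bound persists. The guess becomes a function $g$ of $z=u_i$, and its correlation with $\hat y$ is at least $1/m$.

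Given $T$, the function $g$ is determined by $i$, by $\bar b$, and by the functions $z\mapsto\hat y(u_{i'})$ for $i'<i$. The function for $i'$ depends only on the coordinates in $A_{i,i'}$. So by $(*)_2$ there are at most $m2^m2^{3m}$ possibilities for $g$. By $(*)_1$,
$$|Y|\le2M^2m2^{4m}<2^{5m},$$
where we used $m\ge n/10$. This contradicts the choice of $m$.

For every string $v$ of length $m$, the sets $T$ and $v\oplus T$ therefore meet. So $v$ is the sum of two members of $T$. Concatenating ten such strings and truncating finishes the proof. $\square_{2.2}$

*Proof of 2.1(1).* Clearly $Q_{\mathbf E(K)}\le_{\rm int}Q_K$. By 1.3, orders and arithmetic on sets of size $\lambda=\lambda(K)$ are expressible. Choose $E$ with $|X_E|$ maximal, and regard the members of $X_E$ as integers below $2^M$.

Let $\pi_0,\dots,\pi_{2M-1}$ be the first $2M$ primes, and let $2^s=M^{O(1)}$ exceed them. Encode $x\in X_E$ by a string indexed by the pairs $(t,v)$ with $t<2M$ and $v<2^s$. Its bit at $(t,v)$ is the inner product modulo 2 of the binary expansions of $v$ and $x\bmod\pi_t$. By 1.7(2) a counting formula defines this encoding.

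Distinct integers below $2^M$ are congruent modulo fewer than $M$ primes. So their encodings have relative distance at least $\frac14$. By 2.2 and 1.7, every string over $D$ of length $\lfloor\log|X_E|\rfloor$ is expressible by $Q_K$. Closure under permutations gives the same over every ordered set of size $\lambda$. Now apply 1.5.

*Proof of 2.1(2).* Let $E=E_R$ and $x=\mathrm{cd}(R)$. Fewer than $M|X_E|$ primes divide one of the differences $x-x'$ with $x'\in X_E\setminus\{x\}$. So some prime $p$ among the first $M|X_E|$ divides none of them.

Both $p$ and $v=x\bmod p$ have $O(\log M+\log|X_E|)=O(h(K))$ binary digits. By 1.5 they are interpretable from $\mathrm{St}(K)$. Let $\psi(R')$ say that $E_{R'}=E$ and $\mathrm{cd}(R')\equiv v\pmod p$.

The last assertion of the theorem follows by 1.7 and the formula given after 0.3. $\square_{2.1}$

## §3 The classification

**3.1 Theorem.** *Assume that $K,K'$ are both definable, or that $h(K')\ge(\log N)^2$. Then the following are equivalent:*

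*(a) $Q_K\le_{\rm imp}Q_{K'}$;*

*(b) $Q_K\le_{\rm int}Q_{K'}$ mod $L(Q_K,Q_{K'})$;*

*(c) for some constant $k$, on every $U$,*
$$\mathbf E(K)\subseteq\mathbf E_k(K')\quad\text{and}\quad h(K)\le k\big(h(K')+\Lambda_k(K')\log\Lambda_k(K')\big);$$

*(d) $\mathrm{St}(K)\le_{\rm int}\mathrm{St}(K')$;*

*(e) $\mathrm{St}(K)\le_{\rm exp}Q_{K'}$.*

*The implications (c)$\Rightarrow$(d)$\Rightarrow$(e)$\Rightarrow$(a)$\Rightarrow$(b) hold for all $K,K'$.*

For the definable case we need to know that the sizes of very large twin classes carry no usable information.

Call partitions $\langle P_i:i<w\rangle$ and $\langle P'_i:i<w\rangle$ *$T$-alike* if for each $i$ the sizes $|P_i|,|P'_i|$ are equal or both at least $T$. Empty parts are allowed. Two tuples *correspond* if they have the same equality type and their respective entries lie in parts with the same index. The *transfer* of a $P$-invariant relation of arity at most $T$ is the set of tuples corresponding to its members.

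By the usual back and forth argument, corresponding $j$-tuples satisfy the same first order formulas of quantifier depth at most $T-j$ in a structure and in its transfer. Suppose $K$ is definable, and let $q\ge r+2$ bound the quantifier depth of its defining sentence. Then transfer between $q$-alike partitions preserves that sentence and commutes with $R\mapsto E_R$.

**3.2 Claim.** *Let $K,K'$ be definable, let $q$ be as above for both, and let $\Lambda\ge\lambda(K),\lambda(K')$. Let $P,P'$ be $q\Lambda^t$-alike partitions of $U$. Then a $P$-invariant structure and its transfer satisfy the same sentences of $L(Q_K,Q_{K'})$ of quantifier depth $t$. Here the relations have arity at most $q$, and individual constants occupy singleton parts.*

*Proof.* We use induction on $t$, the case $t=0$ being clear. A witness for the outermost quantifier is an element or a member of $K$ or $K'$. It splits each $P_i$ into at most $\Lambda$ pieces on which it is invariant.

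Split $P'_i$ correspondingly. If $|P_i|=|P'_i|$, copy all the sizes. Otherwise copy the sizes below $q\Lambda^{t-1}$, and give at least $q\Lambda^{t-1}$ points to each remaining piece. There is at least one remaining piece, and there are enough points.

The refined partitions are $q\Lambda^{t-1}$-alike. The transfer of the witness lies in the same family, and the induction hypothesis applies. $\square_{3.2}$

*Proof of 3.1.* Write $\Lambda_k=\Lambda_k(K')$.

(c)$\Rightarrow$(d). Some intersection of $k$ members of $\mathbf E(K')$ has at least $\Lambda_k-k$ classes. So $\mathrm{St}(K')$ interprets $Q^{\rm ord}_{\Lambda_k}$, by 1.3. A coarsening of a partition is given by an equivalence relation on a set of representatives. Hence $\mathrm{St}(K')$ interprets $\mathbf E_k(K')$. Since $\lambda(K)\le\Lambda_k$, Claim 1.5 gives the strings.

(d)$\Rightarrow$(e) follows from 2.1(1). (e)$\Rightarrow$(a) follows from 2.1(2) and 1.7. (a)$\Rightarrow$(b) was noted after 0.3.

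(b)$\Rightarrow$(c). Let the defining formula $\varphi$ have parameters $S_1,\dots,S_k\in K'$ and $a_1,\dots,a_k\in U$. Call $(E_{S_1},\dots,E_{S_k},\bar a)$ their *frame*. Let $P$ be the intersection of the $E_{S_j}$, with the $a_j$ made into singletons. Every relation defined from these parameters is $P$-invariant. Hence $\mathbf E(K)\subseteq\mathbf E_k(K')$, and $\lambda(K)\le\Lambda:=\Lambda_k$.

Fix $E\in\mathbf E(K)$. We count the $R\in K$ with $E_R=E$. Only frames with $P\subseteq E$ can define them, and each frame belongs to at most $2^{kh(K')}$ parameter sequences.

To describe a frame, number the classes of $P$, of $E$ and of the $E_{S_j}$, using a fixed numbering for $E$. For each $P$-class record the classes of $E$ and of the $E_{S_j}$ containing it, and the $a_j$ it contains. There are $2^{O(\Lambda\log\Lambda)}$ such descriptions. It remains to deal with the sizes of the $P$-classes.

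*Case 1: $h(K')\ge(\log N)^2$.* Two frames with the same description and the same sizes are conjugate under a permutation preserving every $E$-class. So they yield the same $E$-invariant relations.

Recording the sizes below $\Lambda$ takes $O(\Lambda\log\Lambda)$ bits. Suppose $m$ classes have size at least $\Lambda$. As $m\le\Lambda$, we can choose an $m\times m$ array of points whose rows lie in these $m$ classes. Transposing the array gives a copy of $P$ whose intersection with $P$ has at least $m^2$ classes. So $m^2\le\Lambda_{2k}$. Recording the large sizes therefore takes at most $m\log N\le\Lambda_{2k}+(\log N)^2$ bits. Altogether
$$h(K)=O\big(h(K')+\Lambda_{2k}\log\Lambda_{2k}\big).$$

*Case 2: $K,K'$ are definable.* Let $\varphi$ have quantifier depth $t$, and put $T=q\Lambda^t+r$. Record the sizes truncated at $T$. This takes $O(\Lambda\log\Lambda)$ bits.

Suppose two frames have the same record, and parameters with the first frame define an $E$-invariant relation $R$. Their transfers are parameters from $K'$ with the second frame. Apply 3.2, with the entries of a tuple added as constants. It shows that the new parameters define the transfer of $R$. Corresponding parts lie in the same $E$-class, so this transfer is $R$ itself.

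Thus one frame for each record suffices, and $h(K)=O(h(K')+\Lambda\log\Lambda)$.

In both cases (c) follows on increasing $k$. $\square_{3.1}$

Case 1 uses only the invariance of $\varphi$ under permutations. So in that case, allowing any stronger logic in (b) gives the same order.

**3.3 Conclusion.** *Suppose $Q^{1-1}\le_{\rm exp}Q_{K'}$.*

*1) $Q_K\le_{\rm imp}Q_{K'}$ iff $\log|K|=O(\log|K'|)$.*

*2) $Q^{\rm bit}_{N,g}\le_{\rm exp}Q_{K'}$ iff $g=O(\log|K'|)$.*

*In particular 0.1 holds.*

*Proof.* One formula defines at most $(N|K'|)^{O(1)}$ relations. Applied to $Q^{1-1}$, this gives $\log|K'|=\Omega(N\log N)$. It then gives necessity in both parts.

A successor function on $U$ has no distinct twins. So, as in the first paragraph of (b)$\Rightarrow$(c), equality belongs to some $\mathbf E_k(K')$. Hence $\mathbf E_k(K')$ contains every equivalence relation on $U$, and $\Lambda_k(K')=N$.

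For any family, $h(K)=\log|K|+O(N\log N)$. So the inequality in 1) implies 3.1(c). For 2), $\mathrm{St}(K')$ interprets $Q^{\rm ord}_N$ by 1.3, and we apply 1.5 and 2.1(1). $\square_{3.3}$

**3.4 Definition.** For definable $K$, fix $q$ as before 3.2. Call a twin class *large* if it has at least $q$ elements. Let $\mu(K)$ be the greatest number of large classes in a member of $K$, or 1 if there are none.

**3.5 Theorem.** *Let $K,K'$ be definable, with invariants $(\mu,\lambda,h)$ and $(\mu',\lambda',h')$.*

*1) $\mathrm{St}(K)\equiv_{\rm int}\{Q^{\rm part}_\mu,Q^{\rm bit}_{\lambda,h}\}$.*

*2) $Q_K\le_{\rm imp}Q_{K'}$ iff there is a constant $k$ such that on every $U$, with $\nu=\lambda'+\min(N,(\mu')^k)$:*

- *(i) $\lambda\le k\nu$;*
- *(ii) $h\le k(h'+\nu\log\nu)$;*
- *(iii) $\mu\le(\mu')^k$ or $N\le k\lambda'$.*

*Proof.* 1) The small classes of $E_R$ cover at most $q\lambda$ points. So the right side interprets $E_R$, by 1.3.

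Conversely, we must interpret $Q^{\rm part}_\mu$. We may assume $\mu\ge2$, and by 1.3 also $N>8q\lambda$. Take a member of $K$ with $\mu$ large classes. By transfer we may redistribute points among its large classes, provided each keeps $q$ points. The small classes and these reserved points take up at most $q\lambda$ points.

Thus some twin class of a member of $K$ has size $\lfloor N/2\rfloor$. Bounded Boolean combinations of its copies give all subsets of $U$. Moreover, if $|W|\le7N/8$, every partition of $W$ into at most $\mu$ parts is the restriction of a member of $\mathbf E(K)$. Divide $U$ into three nearly equal sets, and apply this to the three unions of two of them. Every pair of points lies in one of these unions, so the three restrictions define the given partition.

2) Suppose $Q_K\le_{\rm imp}Q_{K'}$, and take $k$ as in 3.1(c). Remove the small classes of $k$ members of $\mathbf E(K')$, and $k$ further points. This shows:

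$(*)$ each member of $\mathbf E_k(K')$ has at most $(\mu')^k$ classes after the removal of $O(\lambda')$ points.

Hence $\Lambda_k(K')=O(\nu)$, which gives (i) and (ii) with a larger constant.

For (iii), let $\mu\ge2$, and partition $U$ into $\mu$ nearly equal classes. These have at least $q$ elements, so the partition is its own twin relation. By 1) and 3.1(e) it is expressible by $Q_{K'}$. So it lies in $\mathbf E_k(K')$, after increasing $k$. If $\mu>(\mu')^{k+1}$, then $\mu\ge2(\mu')^k$. At least half of the classes then lie in the set removed in $(*)$. They contain at least $N/4$ points, so $N=O(\lambda')$.

Conversely, assume (i)–(iii). Intersections of $k$ partitions into $\mu'$ parts give all partitions into $(\mu')^k$ parts. So by 1) and 1.3, $\mathrm{St}(K')$ interprets $Q^{\rm ord}_{k\nu}$. By (i), (ii) and 1.5 it interprets $Q^{\rm bit}_{\lambda,h}$. By (iii) and 1.3 it interprets $Q^{\rm part}_\mu$. This is 3.1(d). $\square_{3.5}$

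We can now see what becomes of the four quantifiers of [Sh 28]. For the rest of this section, $\mathfrak U$ has one universe of each size $N\ge2$.

**3.6 Conclusion.** *Let $K$ be definable. If $\lambda(K)$ is bounded, then $Q_K$ is bi-interpretable with the first order quantifier or with the monadic one. Otherwise $Q_K$ interprets $Q^{1-1}$ on an infinite set of universes, and there it is classified by $\log|K|$.*

*Proof.* If $\lambda$ is bounded, codes have bounded length, so $Q_K\equiv_{\rm int}Q_{\mathbf E(K)}\equiv_{\rm int}Q^{\rm part}_\mu$ with $\mu$ bounded. If $\mu\ge2$ on one universe, transfer gives $\mu\ge2$ on all larger ones.

If $\lambda$ is unbounded, shrink all large classes to size $q$. This gives arbitrarily large universes on which $\lambda\ge N/q$. Apply 1.2 and 3.3. $\square_{3.6}$

**3.7 Claim.** *1) If $\mathrm{NL}=\mathrm{NP}$, then $\le_{\rm imp}$ and $\le_{\rm exp}$ agree on definable quantifiers.*

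*2) If $\mathrm P=\mathrm{PSPACE}$, they do not.*

*Proof.* 1) Take $p,v$ from the proof of 2.1(2), together with the sizes of the $E_R$-classes truncated at $q$. On these data, "bit $i$ of $\mathrm{cd}(R)$ is 1" is an NP predicate. One guesses the transfer of $R$ to the truncated partition, and checks its twin classes, the defining sentence, the residue and the bit.

If this predicate is in NL, it is a reachability question in a first order definable graph on some $D^c$ [Im]. A subset of $D$ can list $\lfloor\sqrt\lambda\rfloor$ vertices of this graph. So boundedly many nested monadic quantifiers express reachability, as in [Ne]. Thus $R$ is explicitly definable from $\mathrm{St}(K)$ using quantifiers over subsets of $D$. Now use 3.1(e).

2) Consider the binary relations on $N$ points defined, with parameters, by formulas of $L(Q^{1-1})$ written in at most $\log N$ bits. There are only $2^{O(N\log^2N)}$ of them. For large $N$ let $R_N$ be the lexicographically first relation not among them. It is computable in space polynomial in $N$, and hence, by hypothesis, in polynomial time.

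Let $K$ consist of the triples formed by a linear order of $U$, the corresponding copy of $R_N$, and the table of this computation. Code each triple as one relation. Then $K$ is definable and $|K|=N!$. So $Q_K\le_{\rm imp}Q^{1-1}$ by 3.3. By the choice of $R_N$, $Q_K\not\le_{\rm exp}Q^{1-1}$. $\square_{3.7}$

For families that need not be definable, the same example without the computation table separates the two orders unconditionally.

## §4 The first order analysis

The proof of 2.1(1) used second order quantifiers to define an order and to count. The next theorem says what can be done with first order formulas.

**4.1 Theorem.** *1) For every $K$, with $\lambda=\lambda(K)$ and $g=\lfloor h(K)\log\log\lambda/\log\lambda\rfloor$,*
$$Q^{\rm bit}_{\lambda,g}\le_{\rm int}\{Q_K,Q^{\rm ord}_\lambda\}.$$

*2) If $K$ has arity $r\ge2$, then $Q_K\equiv_{\rm int}Q^{r\text{-ary}}$ iff $\log|K|=\Omega(N^r)$.*

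*3) Part 1) is sharp. Suppose $g=g(N)\le N^2$ and $g\log N/(N^2\log\log N)\to\infty$. Then there is a $K$, on universes of all sizes, such that $\lambda(K)=N$, $h(K)=\Theta(N^2)$ and $Q^{\rm ord}_N\le_{\rm int}Q_K$, but $Q^{\rm bit}_{N,g}\not\le_{\rm int}Q_K$.*

*Proof of 4.1(1).* Assume $\lambda$ is large, and take $X=X_E\subseteq\{0,1\}^M$ of maximal size. Put $B=\lceil\log\lambda\rceil$, and let $J$ be least with $B^J>M$. Then $J=O(\log\lambda/\log\log\lambda)$.

Let $b(\rho)$ be the greatest number of members of $X$ at Hamming distance less than $\rho$ from one member of $X$. Since $b(1)=1$ and $b(B^J)=|X|$, some $\rho=B^j\le M$ has $b(B\rho)/b(\rho)\ge|X|^{1/J}$. Take a ball attaining $b(B\rho)$, with centre $x_0\in X$. Inside it take a maximal set $X'\subseteq X$ whose pairwise distances are at least $\rho$. Then $|X'|\ge|X|^{1/J}$.

Choose a prime $p\in[4BM,8BM]$, and let $t=\lfloor p/(4B\rho)\rfloor$. Then $\theta=t/p$ lies between $1/(8B\rho)$ and $1/(4B\rho)$. For $u,v<p$ put
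$$I_{u,v}=\{i<M:(ui+v\bmod p)<t\}.$$
Encode $x\in X'$ by the string whose bit at $(u,v)$ says whether $x$ differs from $x_0$ somewhere in $I_{u,v}$. This is first order in $x$ and $x_0$.

Let $x,x'\in X'$ be distinct. The set $W$ of positions where at least one of them differs from $x_0$ has size less than $2B\rho$. For random $u,v$ the events $i\in I_{u,v}$ are pairwise independent. So for each $i\in W$,
$$\Pr[I_{u,v}\cap W=\{i\}]\ge\theta(1-|W|\theta)\ge\theta/2.$$
Summing over the positions where $x$ and $x'$ differ, the encodings have relative distance at least $\rho\theta/2\ge1/(16B)$.

By 2.2 we obtain all strings of length $\lfloor(\log|X|)/J\rfloor$. Claim 1.5 finishes the proof.

*Proof of 4.1(2).* Necessity is by counting. Assume $\log|K|\ge\varepsilon N^r$, with $N$ large. Since $|K|\le N^N2^{O(\lambda(K)^r)}$, we have $\lambda(K)=\Omega(N)$. By 1.2 all subsets and partial injections of $U$ are interpretable. The main task is to interpret a linear order of $U$.

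*Stage A: an equivalence relation.* A relation $R$ is determined by its $N^{r-2}$ binary sections $R(-,-,\bar a)$. So for some $\bar a$ at least $2^{\varepsilon N^2}$ different sections occur as $R$ varies in $K$.

Put $s=\lfloor\frac13\log N\rfloor$, and divide $U$ into at most $2N/s$ sets of size at most $s$. For one of these sets $A$, the sections have at least $2^{\varepsilon Ns/2}\ge N^{\varepsilon N/7}$ different restrictions to $U\times A$. Regard each restriction as a function from $U$ to the power set of $A$, which has at most $N^{1/3}$ elements.

Let $\delta=\varepsilon/10$. Call a point *light* for such a function if its fibre has at most $N^{1-\delta}$ elements. The other points take fewer than $N^\delta$ values. The number of functions with fewer than $\delta N$ light points is at most
$$2^{N^{1/3}}\cdot2^N\cdot N^{\delta N}\cdot N^{\delta N/3}<N^{\varepsilon N/7}.$$
The four factors count the set of values at non-light points, the set of light points, and the restrictions of the function to the non-light and to the light points.

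So some restriction has at least $\delta N$ light points. Its fibres give an interpretable equivalence relation on at least $\delta N$ points, with at most $N^{1/3}$ classes, each of size at most $N^{1-\delta}$.

*Stage B: an order.* Fix a set $B\subseteq U$ of size $q=\lfloor N^{\delta/2}\rfloor$. The classes of size less than $N^{1/3}$ cover at most $N^{2/3}$ points. So at least $q$ classes have size at least $N^{1/3}$. Index $q$ of them by $B$, using an injection from $B$ to representatives.

Every function $f$ from a set of class representatives to $B$ is now interpretable: use an injection that sends each $x$ into the class indexed by $f(x)$.

Greedily form $q$ disjoint groups of classes, each covering between $\delta N/(2q)$ and $\delta N/q$ points. By the previous paragraph we can interpret a partial function $F$ onto $B$ whose fibres are these groups. Any partial function to $B$ with fibres of size at most $2N/q$ is a union of $\lceil4/\delta\rceil$ functions $F\circ\iota$, with $\iota$ a partial injection. So every such function is interpretable.

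In particular, a set of $q^2$ points can be given two coordinates identifying it with $B^2$. A subset of it then codes a linear order of $B$. Next take $\lceil6/\delta\rceil$ independent random functions from $U$ to $B$. With probability tending to 1, they jointly separate points and all their fibres have size at most $2N/q$. Such functions define a lexicographic order of $U$. Hence $Q^{\rm ord}_N\le_{\rm int}Q_K$.

*Stage C: all relations.* By 1.3 we have arithmetic on $U$. Regard $K$ as a set of strings of length $M=N^r$. Choose a constant $\gamma>0$ so that Hamming balls of radius $\gamma M$ have at most $2^{\varepsilon M/2}$ elements. A maximal $\gamma M$-separated subset of $K$ has at least $2^{\varepsilon M/2}$ elements. By 2.2 and 1.5, $Q_K$ interprets $Q^{\rm bit}_{N,N^r}$.

$$*\qquad*\qquad*$$

For part 3) we use random restrictions. A *$p$-restriction* leaves each Boolean variable free with probability $p$ and otherwise gives it a uniform value, all independently.

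We need the following result; see [Ro] and [HMS, Theorem 1.1]. For each $d$ there is $C_d$ with this property. If $f$ has an AND–OR formula of depth $d+1$ and size at most $S$, where $S\ge2$, then for every $t\ge1$ a $p$-restriction $\rho$ satisfies
$$\Pr[f|_\rho\text{ has decision tree depth at least }t]\le\big(pC_d(\log S)^d\big)^t.$$

**4.2 Claim.** *Let $\Psi$ be a Boolean map with $g\le N^2$ outputs, each computed by a formula of depth at most $d$ and size at most $N^d$. There is $b=b(d)$ such that, for large $N$ and $p=(\log N)^{-b}$, the expected size of the range of $\Psi|_\rho$ is at most $1+2^{\lceil g/\log\log N\rceil}$.*

*Proof.* Let $t=\lceil g/\log\log N\rceil$. For $z\in\{0,1\}^g$ let $f_z$ be the indicator of $\Psi=z$. For suitable $b$, the decision tree depth of $f_z|_\rho$ is at least $t$ with probability at most $(\log N)^{-t}\le2^{-g}$.

A non-zero function of smaller depth equals 1 on at least a fraction $2^{-t}$ of its inputs. Completing $\rho$ at random gives a uniform input. So $z$ is in the range of $\Psi|_\rho$ with probability at most $2^{-g}+2^t\Pr[\Psi=z]$. Sum over $z$. $\square_{4.2}$

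*Proof of 4.1(3).* We spread the entropy over many levels of very different density, and show that one formula can read only boundedly many levels.

*Stage A: the family.* Choose $a=a(N)\to\infty$ so slowly that
$$J=\Big\lfloor\frac{\log N}{a\log\log N}\Big\rfloor\to\infty\qquad\text{and}\qquad G=\lceil N^2/J\rceil=o(g).$$
Put $\tau=(\log N)^{-a}$, so that $\tau^J\ge1/N$. Let $V$ be a set of variables divided into levels $1,\dots,J$, each of size $G$.

Choose a random map $\sigma$ from $N^4$ positions to $V\cup\{0\}$, independently at each position. Each variable of level $j$ has probability $\tau^j/G$, and $0$ has the remaining probability. Each variable is expected to occur at least $N$ times. So with probability $1-o(1)$ all variables occur.

For $y:V\to\{0,1\}$ put $y(0)=0$. Let $K_\sigma$ consist of the pairs formed by a linear order of $U$ and a string $y\circ\sigma$ over this order, each pair coded as one relation. Then $K_\sigma$ interprets $Q^{\rm ord}_N$ and has $\lambda=N$. If all variables occur, it has $h=\Theta(N^2)$.

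Fix a first order formula $\varphi$ with $k$ relation parameters, and fix an order of $U$. We shall prove:

$(*)$ the expected number of strings of length $g$ over this order that $\varphi$ defines from $K_\sigma$ is $2^{o(g)}$.

This suffices. Each formula then defines all these strings with probability $o(1)$. So for each large $N$ we can choose a $\sigma$ in which all variables occur and for which the first $e(N)$ formulas fail, where $e(N)\to\infty$ slowly.

Fix the orders in the $k$ parameters, and the individual parameters. There are $2^{O(N\log N)}=2^{o(g)}$ choices. Let $\Sigma=\{0,1\}^k$, and write $0$ for its zero vector. Now $\varphi$ computes a map $\Phi:\Sigma^{N^4}\to\{0,1\}^g$ of bounded depth and polynomial size, which does not depend on $\sigma$. We must count the values $\Phi(Y\circ\sigma)$ for $Y:V\to\Sigma$, where again $Y(0)=0$.

*Stage B: skeletons.* Given $Y$, call a letter *frequent* at a level if at least $G/J^2$ variables of that level take it. Let $A_j$ consist of $0$ and the letters frequent at some level less than $j$. The *skeleton* of $Y$ is obtained by replacing, at each level $j$, all values in $A_j$ by a new symbol $*_j$. The skeleton determines the sets $A_j$, by induction on $j$.

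The retained occurrences of a letter lie in the first level where it is frequent, apart from at most $G/J$ others. So the number of skeletons is at most
$$\Big((J+1)\,2^G\,(3J^2)^{G/J}\Big)^{|\Sigma|}=2^{O(G)}=2^{o(g)}.$$

Fix a skeleton $Z$, with $Z(0)=0$. A *completion* of the word $Z\circ\sigma$ replaces each occurrence of $*_j$ by any letter of $A_j$. If $Y$ has skeleton $Z$, then $Y\circ\sigma$ is a completion. It is therefore enough to show that the expected number of values of $\Phi$ on completions is $2^{o(g)}$, uniformly in $Z$.

*Stage C: reduction to 4.2.* The symbols of $Z\circ\sigma$ are independent, with a common distribution $P$. We have $P(*_j)\le\tau^j$. Also, if $j$ is least with $\alpha\in A_j$, then $P(\alpha)\ge\tau^{j-1}/J^2$.

Choose surjections $\pi_j:\{0,1\}^k\to A_j$. Let $p=(\log N)^{-b}$, where $b$ is given by 4.2 for the maps obtained from $\Phi$ by substituting constants and maps $\pi_j$ for its input letters. Put $s_j=P(*_j)p^{-k}$.

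We generate a symbol with distribution $P$ as follows. With probability $s_j$, give the position *kind $j$* and $k$ new Boolean variables, and apply a $p$-restriction to them. If all $k$ stay free, output $*_j$. Otherwise fill in the free ones uniformly and apply $\pi_j$.

This produces $*_j$ with the correct probability. If $j$ is least with $\alpha\in A_j$, it produces $\alpha$ with probability at most
$$\sum_{i\ge j}s_i\le2\tau^jp^{-k}\le\tau^{j-1}/J^2\le P(\alpha),$$
for large $N$, because $a\to\infty$. So the masses still missing from $P$ are non-negative, and they sum to $1-\sum_js_j$. With this remaining probability we give the position a constant letter, distributed so as to supply them.

Do this independently at all positions, and condition on the kinds and the constant letters. Substituting the constants and the maps $\pi_j$ into $\Phi$ gives a Boolean map $\Psi$, whose variables undergo a $p$-restriction $\rho$. Every value of $\Phi$ on a completion lies in the range of $\Psi|_\rho$. By 4.2 the expected size of this range is $2^{o(g)}$. This proves $(*)$. $\square_{4.1}$

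Durand, Lautemann and Schwentick [DLS] compared existential quantification over various particular classes of binary relations. Part 2) of 4.1 treats all classes of positive entropy density at once.

**4.3 Conclusion.** *1) Let $K$ be any isomorphism-closed class of graphs with $2^{\Omega(N^2)}$ members on $N$ labelled vertices. Over finite structures, every existential second order sentence with binary relation variables is equivalent to an existential one whose relation variables range over $K$.*

*2) There is a quantifier which interprets all linear orders and expresses $Q^{2\text{-ary}}$, but does not interpret $Q^{2\text{-ary}}$.*

*Proof.* For 1), substitute the formula of 4.1(2) for each quantified relation. For 2), take $g=N^2$ in 4.1(3) and apply 2.1(1). $\square_{4.3}$
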